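# Optimal conflict-free colourings of K₅-minor-free graphs and of graphs of bounded treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vertex colouring is conflict-free if every vertex has a neighbour whose colour is unique in its open neighbourhood. Hliněný and Málik recently proved that four colours suffice for planar graphs. We prove that four colours suffice for all K₅-minor-free graphs. We also prove that t+1 colours suffice for graphs of treewidth t, and hence three for outerplanar graphs. All three bounds are optimal.

## 1. Introduction

Graphs are finite and simple. In a vertex colouring, not necessarily proper, a vertex v is *satisfied* if some colour occurs exactly once on N(v). For G without isolated vertices, χ_CF(G) is the least number of colours in a colouring of **all** vertices that satisfies every vertex.

**Previous results.** The work of Abel et al. [1] gives χ_CF ≤ 9 for planar graphs. Bhyravarapu and Kalyanasundaram [2] improved this to 6, and proved the bound 4 for outerplanar graphs.

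Huang, Guo and Yuan [7] showed that if every minor of G is k-colourable, then k colours suffice when vertices may stay uncoloured. Hence χ_CF(G) ≤ k+1. This gives 5 for K₅-minor-free graphs and t+2 for treewidth t (see [3] for an earlier treewidth bound).

In 2026, Hliněný and Málik [6] obtained the optimal bound 4 for planar graphs. For outerplanar graphs, Fabrici, Lužar, Rindošová and Soták [5] record the gap between 3 and 4.

**New results.** The number of colours in [6] cannot be reduced. We extend that theorem to a larger class.

**Theorem 1.** *Every K₅-minor-free graph G without isolated vertices has χ_CF(G) ≤ 4.*

**Theorem 2.** *Every graph G of treewidth at most t without isolated vertices has χ_CF(G) ≤ t+1. In particular, three colours suffice for K₄-minor-free graphs, and so for outerplanar graphs.*

To my knowledge, the best previous bounds for these classes were 5, t+2 and 4. The new bounds are optimal. Subdivide every edge of K_k once. The k original vertices then need distinct colours. This graph has treewidth k−1, is planar for k = 4, and is outerplanar for k = 3.

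Wagner's structure theorem does not directly reduce Theorem 1 to the planar case. Conflict-free colourings survive neither edge deletion nor gluing along cliques.

Colouring a minor to obtain a conflict-free colouring is an idea used in [1, 2, 7]. The Gallai–Edmonds decomposition was applied to this problem in [6]. We use both ideas, but no result of those papers.

**Classical tools.** We use the Four Colour Theorem, standard matching theory [9], and the following results of Wagner [10]. See [4, Chapter 7] for (W1) and (W2), and [8] for (W3). Here V₈ is the Wagner graph, which is cubic and triangle-free.

- **(W1)** Every edge-maximal K₅-minor-free graph on at least four vertices has a tree-decomposition in which adjacent bags meet in cliques of size at most 3, and each bag induces V₈ or a plane triangulation. By splitting along separating triangles, we may assume that every triangle of these triangulations bounds a face.
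- **(W2)** K₅-minor-free graphs are 4-colourable. Those with n ≥ 3 vertices have at most 3n−6 edges.
- **(W3)** A 3-connected K₅-minor-free graph is planar, or is V₈, or has three vertices whose deletion leaves at least three components.

## 2. The matching framework

A *pendant clique* is a clique with at least three vertices, at most one of which has a neighbour outside it. Call G *reduced* if it is connected, has at least two vertices, and has no pendant clique.

A smallest counterexample to either theorem is reduced. It is clearly connected. Suppose it has a pendant clique R. Then at least three colours are available. If R = V(G), use the colours 1, 2, 3, …, 3. Otherwise let r ∈ R have outside neighbours, and colour G−(R−r) by minimality. Give all of R−r one colour, different from the colour of r and from a colour that is unique around r. Every vertex is now satisfied.

A graph K is *factor-critical* if K−v has a perfect matching for every vertex v. If also |K| > 1, its blocks are 2-connected and factor-critical. The perfect matchings of K−v are then the unions, over all blocks B, of perfect matchings of B−r_B, where r_B is the vertex of B nearest to v.

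**Gallai–Edmonds theorem.** *Let D be the set of vertices missed by some maximum matching of G. Let A = N(D)∖D, and let C be the set of remaining vertices. The components of G[D] are factor-critical, G[C] has a perfect matching, and A can be matched into distinct components of G[D]. The number of these components is |A| plus the number of vertices missed by a maximum matching.*

We call the components of G[D] *pieces*.

A vertex w of a factor-critical graph K is *stubborn in K* if every perfect matching of K−w matches N_K(w) within itself. Equivalently, w is stubborn in every block containing it. A stubborn vertex has even degree in each such block.

A vertex of a piece is *rigid* if it is stubborn in that piece and has no neighbour in A. Otherwise it is *flexible*.

**Construction.** Match A into distinct pieces, and call the other pieces *free*. Choose a flexible vertex in each free piece. Extend the matching to a matching M of G that misses exactly the chosen vertices. Call the edges of M *pairs*, and the chosen vertices *exposed*. No two exposed vertices are adjacent.

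We choose M so that each exposed vertex v has a *private pair*, meaning a pair that contains exactly one neighbour of v. If v has a neighbour in A, this is automatic, since that neighbour is matched into another piece. Otherwise it is possible because v is not stubborn.

A proper colouring of G/M lifts to a colouring of G whose monochromatic edges are exactly the pairs. Every matched vertex is then satisfied by its mate. An exposed vertex v is satisfied if one of its private pairs has a colour that is unique among the pairs adjacent to v.

## 3. Stubborn vertices

In Lemmas 3 and 4, B is a 2-connected factor-critical graph, and neighbourhoods and stubbornness refer to B.

Let w be stubborn. Fix a perfect matching M of B−w, write u′ for the mate of u, and put Q = V(B)∖N[w]. Call u ∈ N(w) *outgoing* if it has a neighbour in Q. Call distinct u, v ∈ N(w) *linked* if some matching covers exactly Q∪{u,v} and does not contain uv. Linked vertices are outgoing.

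**Lemma 3.**

(a) *Every outgoing vertex is linked to some vertex.*

(b) *If u and v are linked, then v ≠ u′, the vertices u′ and v′ are nonadjacent, and neither of them is stubborn.*

(c) *If u ∈ N(w) and u′ is stubborn, then N[u] ⊆ N[w].*

(d) *If Q ≠ ∅, then w has degree at least 4 and has two neighbours that are not stubborn.*

*Proof.* (a) Let u be outgoing. Form J from B[Q] by adding a vertex h adjacent to every vertex of Q that has a neighbour in N(w)−u. Then J−h has a perfect matching. Let D_J, A_J, C_J be the Gallai–Edmonds sets of J. We have h ∈ D_J, and J[D_J] has |A_J|+1 components.

If u has a neighbour x ∈ D_J−h, then ux and a perfect matching of J−x show that u is linked. Suppose it has none.

Let a ∈ A_J. The symmetric difference of M with a perfect matching of B−a contains an alternating path from a to w. Follow it to its first vertex y in N(w). The last edge of this subpath is not in M, so switching along the subpath gives a perfect matching of B[Q−a+y]. Since a ∉ D_J, we have y = u. But deleting A_J−a from B[Q−a+u] leaves at least |A_J| odd components, namely the components of J[D_J] avoiding h. This is impossible.

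Thus A_J = ∅. Now C_J contains a neighbour of u, and u is its only outside neighbour in B. This contradicts 2-connectivity.

(b) Let M₀ be a matching that links u and v. If v = u′ or u′v′ is an edge, then M₀ extends to a perfect matching of B−w. This contradicts the stubbornness of w.

Next add to M₀ the edge wv′ and the edges of M in N(w)∖{u,u′,v,v′}. The result is a perfect matching of B−u′ that matches w to a non-neighbour of u′. So u′ is not stubborn, and by symmetry neither is v′.

Parts (c) and (d) follow from (a) and (b). ∎

Call a stubborn vertex *regular* if it has degree 4 and all its neighbours are outgoing.

**Lemma 4.** *No neighbour of a regular vertex is stubborn. Given a set L of regular vertices, we can contract each of them into a neighbour so that the resulting simple graph B′ on V(B)∖L satisfies*

$$\sum_{y\in Y}\deg_{B'}y=\sum_{y\in Y}\deg_B y\qquad\text{whenever } N(L)\subseteq Y\subseteq V(B').$$

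*Proof.* The first statement follows from Lemma 3(c). Let w be regular, with N(w) = {u,u′,v,v′}.

*The only edges inside N(w) are uu′ and vv′.* Suppose, by symmetry, that uv′ is an edge. Then u′ and v are not linked. So some matching M₁ links u with v, and some matching M₂ links u′ with v′. Consider the path of M₁△M₂ starting at u.

- If it ends at v, switching M₂ along it gives a perfect matching of B−w that matches u into Q.
- If it ends at u′ or v′, switching M₁ along it links v with u′ or v′.

Each outcome is a contradiction.

Call another regular vertex z a *rival* of w if it is adjacent to two nonadjacent vertices of N(w), say u and v. Let ux and vy be the two edges inside N(z). A perfect matching of B−z contains both of them. By symmetry we may assume that it also contains wu′, so x ∈ Q. Replacing wu′, ux by uu′, zx gives a perfect matching of B−w containing vy. Hence y = v′ and N(z) = {u,x,v,v′}. We say that z *leans on* u. Note that zx ∈ M.

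All rivals of w lean on the same vertex. Indeed, suppose that a second rival z₁, with mate x₁, leans on u′ or on v. (The case of v′ is symmetric.) Replace uu′, vv′, zx, z₁x₁ in M by

- ux, zv, u′x₁, z₁v′ in the first case;
- ux, zv′, vx₁, z₁u′ in the second case.

Both contradict the stubbornness of w.

So we may assume that no rival is adjacent to u′. Contract w into u′. This creates the two new edges u′v and u′v′, and no contraction of another regular vertex creates either of them. Doing this for every w ∈ L, each contraction removes four edge-ends from N(w) and adds four. ∎

**Lemma 5.** *Let G be reduced and let K be a piece with |K| > 1. Let B be a block of K, and let r ∈ V(B) be such that B−r contains no cut vertex of K. Then B−r contains a flexible vertex.*

*Proof.* Otherwise every vertex of B−r is stubborn in B and has all its G-neighbours in B. By Lemma 3(d), each is adjacent to every other vertex of B. So B is a pendant clique. ∎

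A one-vertex piece has a neighbour in A. Hence every piece of a reduced graph contains a flexible vertex.

## 4. Proof of Theorem 2

Let G be a smallest counterexample, so G is reduced. Root a tree-decomposition of width at most t. Order the vertices by the depth of the highest bag containing them, breaking ties arbitrarily.

Say that v *reaches* y if y is earlier than v and some v–y path has all its internal vertices later than v. Such a y lies in the highest bag containing v. So **each vertex reaches at most t vertices**.

Let v_K be the last flexible vertex of the piece K. Match A into distinct pieces so as to maximise the sum of the positions of v_K over the free pieces. Apply the Construction with these v_K exposed.

Fix an exposed vertex v = v_K. Call a pair *late* if both its vertices are later than v. Both vertices of a late pair in K are rigid.

Let xx′ be a pair with x adjacent to v.

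- If x ∈ A, then x′ is a flexible vertex of another piece K′. We could have matched x into K instead, so v_{K′} is earlier than v. Hence x′ is earlier than v.
- If x ∈ K and x′ is not adjacent to v, then replacing xx′ by vx shows that x′ is not stubborn. Hence x′ is earlier than v.

So every late pair xx′ adjacent to v forms a triangle with v, inside some block B of K. Such a pair has the following properties, which also hold with x and x′ exchanged.

1. N_B(x)∖{v,x′} is a union of pairs.
2. N_B[v] ⊆ N_B[x].
3. If yy′ is another late pair in B adjacent to x, then N_B[y] = N_B[y′] = N_B[x].

To see this, replace xx′ by vx′ to obtain a perfect matching of B−x. The stubbornness of x gives (1). Lemma 3(c) gives (2), and also gives N_B[y] ⊆ N_B[x] in (3). Next replace yy′ by xy′ and apply Lemma 3(c) at y to get the reverse inclusion. The same argument applies to y′.

Call a late pair xx′ adjacent to v *removable* if N_B[x] = N_B[x′] and neither x nor x′ is a cut vertex of K.

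**Claim A.** *A removable pair is adjacent to at most t−2 other pairs.*

Suppose it is adjacent to i late pairs and j other pairs. All of them lie in B. By (3), the vertices x, x′ and those of the i late pairs all have the same closed neighbourhood in B. The last of these vertices has at least (2i+1)+1+j earlier neighbours: the others among them, v, and one vertex from each of the j pairs. So i+j ≤ t−2.

**Claim B.** *At most t non-removable pairs are adjacent to v.*

We assign to each such pair xx′ a different vertex reached by v.

- *The pair is not late.* Then v reaches one of its vertices. Assign that vertex.
- *The pair is late and N_B[x] ≠ N_B[x′].* By (1) and symmetry, some pair yy′ in B is contained in N(x) and disjoint from N[x′]. It is not late by (3), and not adjacent to v by (2). Assign one of its vertices that is earlier than v. By (2) and (3), a second late pair in B adjacent to v would force N_B[x] = N_B[x′]. So this case occurs at most once per block.
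- *Otherwise,* we may assume that x is a cut vertex of K. By Lemma 5, a component Y of K−x avoiding v contains a flexible vertex. Follow a path from x into Y towards that vertex, and assign the first vertex earlier than v. The sets Y for different pairs are disjoint, and they avoid all blocks containing v.

The assigned vertices are distinct, which proves Claim B.

Now delete from G/M the removable pairs of all exposed vertices. Contract each exposed vertex v into a private pair p_v, which is not removable. The result is a minor of G, so it has a proper (t+1)-colouring.

By Claim B, we can give each exposed vertex a colour missing from its coloured neighbours. Finally, colour the removable pairs one at a time. Each is adjacent to just one exposed vertex v. Avoid the colours of v, of p_v, and of the adjacent pairs. By Claim A, this excludes at most t colours.

We obtain a proper colouring of G/M in which the colour of p_v is unique around v, for every exposed v. It lifts to a conflict-free colouring of G, a contradiction. ∎

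## 5. Proof of Theorem 1

Call a vertex of a piece *safe* if it is flexible and has degree at most 5 in G. In Sections 5.1 and 5.2 we show that the exposed vertices can be chosen safe and pairwise separated by at most three vertices. In Section 5.3 we show that such vertices can all be satisfied at once.

### 5.1 Finding safe vertices

In this subsection G is reduced and K₅-minor-free. For a set X inside a piece, let a(X) be the number of vertices of A with a neighbour in X.

A *model* in a piece is a nonempty family 𝒳 of disjoint nonempty connected vertex sets of that piece. Its *weight* is

$$e(\mathcal X)+\sum_{X\in\mathcal X}a(X)-3|\mathcal X|,$$

where e(𝒳) is the number of edges of the simple graph on 𝒳 obtained by contracting each set.

**Lemma 6.** *A piece K with no safe vertex has a model of weight at least 4, or a model of weight at least 3 with at most two sets.*

*Proof.* Call a vertex of K *light* if its degree in G is at most 5. By hypothesis, light vertices are rigid.

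If a(K) ≥ 6, use the model {V(K)}. This covers the case |K| = 1. If two disjoint connected sets both have a ≥ 4, enlarge one until they are adjacent. They then form a model of weight at least 1+8−6 = 3. So assume that **a(K) ≤ 5 and there are no two such sets**.

An *end* is a block B of K together with a vertex r of B such that B−r contains no cut vertex of K and no vertex with a ≥ 4.

Let (B,r) be an end. Then B is not a triangle, since Lemma 5 would give a safe vertex. So |B| ≥ 5. The vertices of B−r have three further properties.

- None has degree 2 in B. It would be light, hence stubborn, contrary to Lemma 3(d).
- Those of degree 3 in B are not stubborn, hence not light, and so have a = 3.
- The light ones have degree 4.

The set R = V(K)∖V(B−r) is connected. Call a model *rooted* if one of its sets contains R. Its *net weight* is its weight without the term a(X) of that set. So the weight is at least the net weight plus a(R).

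**Claim.** *Let (B,r) be an end. Suppose that a(R) ≥ 3, or that no vertex of B−r has degree 3 in B. Then one of the following holds.*

(i) *Some rooted model has net weight at least deg_B r.*

(ii) *deg_B r ≤ 3, and some rooted model has net weight at least 1.*

(iii) *deg_B r = 2, B−r is K₄, and some rooted model has net weight at least 0.*

*Proof of the Claim.* Any two vertices of degree 3 in B are joined by a path with nonempty interior outside B. Indeed, reading R in place of r, each has at least three neighbours in A, while a(K) ≤ 5.

Let L be the set of light vertices of B−r that are regular in B. Let I be the set of the other light vertices of B−r.

Suppose first that some w ∈ I has no non-outgoing neighbour of degree 2 in B. We use the notation of Lemma 3.

Assume that w has an outgoing neighbour. By Lemma 3(a,b), both M-edges in N(w) contain outgoing vertices. As w is not regular, we can choose u outgoing with u′ not outgoing. Let v be linked to u, so that u′v′ is not an edge. If v′ were outgoing, it would be linked to u. Then u′v would not be an edge, and u′ would have degree 2. So v′ is not outgoing either, and

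N_B(u′) = N_B(v′) = {w,u,v}.

By 2-connectivity there is a u–v path through Q. Together with a u′–v′ path outside B, this gives a subdivision of K₅, a contradiction.

So w has no outgoing neighbour. Then |B| = 5, and B−w has minimum degree at least 2, so it contains a 4-cycle. Now B is not K₅. It is not K₅ minus an edge either, since the ends of the missing edge would be joined outside B. Hence B is a wheel with hub w. The set R+w and the other three rim vertices form a rooted model of net weight 5+9−12 = 2. So (ii) holds.

We may therefore assume that every w ∈ I has a non-outgoing neighbour of degree 2 in B, necessarily r. Contract L as in Lemma 4, obtaining B′. Every vertex of B′ outside I+r has degree at least 6 in G.

*Case I = ∅.* Put n = |B′| and σ = Σ a(y), summed over y ∈ V(B′)−r. Lemma 4 gives

2e(B′) + σ ≥ 6(n−1) + deg_B r.

Since e(B′) ≤ 3n−6, we get e(B′)+σ−3n ≥ deg_B r. Take the branch sets of B′ and add R to that of r. This gives (i).

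*Case I ≠ ∅.* Here r has degree 2 in B, its two neighbours are adjacent, and I consists of one or both of them. By Lemma 4, no vertex of L has a neighbour in I+r.

Put Y = V(B′)∖(I+r), e = e(B′[Y]) and σ = Σ_{y∈Y} a(y). Exactly four edges join I+r to Y, and they have at least two different ends in Y. Lemma 4 gives 2e+4+σ ≥ 6|Y|. The set R∪I and the branch sets of Y form a rooted model of net weight at least

e + 2 + σ − 3(|Y|+1) ≥ 3|Y| − 5 − e.

If |Y| ≥ 3, this is at least 1 by (W2), and (ii) holds. Otherwise L = ∅ and |I| = |Y| = 2. The degree conditions then force B−r to be K₄, and (iii) holds. This proves the Claim.

*Suppose that K is 2-connected.* It has a flexible vertex, which is not light. Among the vertices that are not light, choose r with a(r) maximum. Then (K,r) is an end and satisfies the hypothesis of the Claim. Since deg_K r + a(r) ≥ 6, each of (i)–(iii) gives weight at least 4.

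*Suppose that K is not 2-connected.* Take two end-blocks B₁, B₂ with cut vertices r₁, r₂.

First, a(B_i−r_i) ≥ 3 for i = 1, 2. Otherwise (B_i,r_i) is an end, and no vertex of B_i−r_i has degree 3 in B_i. So (i) or (ii) holds. If the resulting model has n sets, then G has a minor with at most n+2 vertices and at least 3n+1 edges, contrary to (W2).

The sets B₁−r₁ and B₂−r₂ are disjoint and connected, so we may assume a(B₁−r₁) = 3. Apply the Claim to (B₁,r₁), noting that a(R) ≥ a(B₂−r₂) ≥ 3. We get weight at least 4, unless (iii) holds and a(B₂−r₂) = 3. In that event, apply the Claim to (B₂,r₂) in the same way.

It remains to treat the case that both blocks satisfy (iii). Let x_i, y_i be the two vertices of degree 3 in B_i. The sets {x₁}, {y₁}, {x₂} and the rest of K form a model of weight at least 4+12−12 = 4. ∎

**Lemma 7.** *If m ≥ 1 pieces together have at most m+2 neighbours in A, then one of them contains a safe vertex.*

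*Proof.* Suppose not. In each piece take a model from Lemma 6, with n sets in total. Form a minor J from these sets and the neighbours of the pieces in A, omitting edges inside A. Then

e(J) ≥ 3n+3m ≥ 3|J|−6.

In particular e(J) ≥ 6, so |J| ≥ 4. By (W2), equality holds throughout. So every model has weight 3 and at most two sets.

Every edge of J lies in at least two triangles, since otherwise contracting it would violate (W2). But an edge between a set X and a vertex of A lies in at most one triangle, because the third vertex must be the other set of the model containing X. This is a contradiction. ∎

### 5.2 A Hall-type lemma

**Lemma 8.** *Let F be an independent set in a K₅-minor-free graph Γ, and let d ≥ 0 be an integer with |F|−|N(F)| ≥ d. Then there are disjoint nonempty sets F₁, …, F_d ⊆ F such that*

- *|N(F_i)| ≤ |F_i|+2 for every i, and*
- *any two vertices from different sets F_i are separated in Γ by at most three vertices of N(F).*

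*Proof.* We use induction on |F|, and may assume d ≥ 1.

If some s ∈ F has degree at most 3, apply induction to F−s and d−1, and put F_d = {s}. If some nonempty X ⊆ N(F) has at most |X| neighbours in F, remove those neighbours from F and apply induction with the same d. So assume:

(∗) Every vertex of F has degree at least 4, and every nonempty X ⊆ N(F) has at least |X|+1 neighbours in F.

Extend Γ to an edge-maximal K₅-minor-free graph Γ⁺, and root a decomposition given by (W1). Neighbourhoods still refer to Γ.

Choose a deepest bag Z that contains a vertex s₀ ∈ F absent from its parent bag. Let T be the intersection of Z with its parent bag, or T = ∅ if Z is the root. Let U consist of the vertices that occur in bags below Z but not in Z.

Then U∩F = ∅, and each component of Γ⁺[U] attaches to a clique of at most three vertices of Z. Call the vertices of U∩N(F) *ghosts*.

Suppose that Z induces V₈. By (∗), the F-neighbours of a ghost are the two ends of an edge of V₈, and different ghosts give different edges. So each of the three edges of V₈ at s₀ accounts for at most one neighbour of s₀. This contradicts (∗).

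Thus Z induces a plane triangulation. Assign each component of Γ⁺[U] to a face containing its attachments. Let U_f be the union of the components assigned to the face f.

*Case 1: some U_f contains at least two ghosts.* By (∗), it contains exactly two, and all three vertices of f lie in F. Delete U_f from Γ, and identify these three vertices to a vertex z. The new graph is a minor of Γ⁺. Both |F| and |N(F)| drop by 2, so induction applies.

If z lies in one of the resulting sets F_i, replace it by the three original vertices. This increases |F_i| by 2 and |N(F_i)| by at most 2. The separators remain valid, because collapsing U_f and the vertices of f to z maps paths to walks.

*Case 2: every U_f contains at most one ghost.* Put F₀ = (F∩Z)∖T and A₀ = N(F₀)∖T. All F-neighbours of A₀ lie in Z. By (∗) and Hall's theorem, A₀ can be matched into (F∩Z)−s₀. Let T₁ be the set of vertices of T used by this matching. Then

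|A₀| ≤ |F₀| − 1 + |T₁|.

Draw each ghost of A₀ in its face, joined to its F-neighbours. The set T still lies on a common face: this is clear if |T| ≤ 2, and if |T| = 3, no ghost of A₀ is assigned to the face bounded by T. Put a new vertex h in this face, join it to T, and contract T₁ into h.

We obtain a planar bipartite subgraph with sides F₀+h and A₀∪(T∖F). Let q = |T∖F|+|T₁|, so q ≤ 3. This subgraph has at most 2|F₀|+q vertices and at least 4|F₀|+q edges. Euler's formula gives

4|F₀| + q ≤ 2(2|F₀|+q) − 4.

Hence q ≥ 4, a contradiction. ∎

### 5.3 Satisfying separated vertices

**Lemma 9.** *Let H be K₅-minor-free. Let W be an independent set of vertices of degree 4 or 5, any two of which are separated by at most three vertices outside W. For each w ∈ W of degree 4, let at most one neighbour be declared forbidden for w. Then H has a proper 4-colouring c in which every w ∈ W is* happy, *meaning that some non-forbidden neighbour has a colour unique in N(w).*

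*Proof.* A vertex of W that sees exactly three colours is happy.

Let H be a counterexample with the fewest vertices. It is connected, and W ≠ ∅ by (W2).

The separation hypothesis passes to a minor, for those vertices of W that take part in no contraction: replace a separator by the branch sets that meet it. Below, to *colour* a smaller minor means to apply the lemma to it and to these surviving vertices of W.

We use the following observation twice.

(†) Let s ∈ W and a ∈ N(s). Let H′ be a smaller minor in which s has neighbourhood S = N(s)−a. If |S| = 4, colour H′. If |S| = 3, first contract s into a non-forbidden vertex of S and then colour. In both cases S receives two or three colours, and some non-forbidden vertex has a colour α that is unique in S. Then **all but at most one of the four choices for c(a) make s happy and leave a colour for s**. Indeed, if S has three colours, only the fourth colour can fail. If S has two, only α can fail.

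**Step 1. H has no cutset X with |X| ≤ 2 and |X∩W| ≤ 1.**

Take a smallest such X. Every component of H−X is adjacent to every vertex of X.

If X∩W = ∅, then each component together with a clique on X is a smaller minor. Colour these minors, and permute the colours so that they agree on X.

Otherwise X = {s} or X = {s,x}, with s ∈ W and x ∉ W. If X = {s}, ignore all references to x below. Some component Y of H−X contains only one or two neighbours of s. Put S = N(s)∖Y.

Suppose that Y contains just one neighbour a of s. Colour H[Y+x]+ax, which is a minor by way of another component. After permuting colours, a can take any colour other than a prescribed c(x). Applying (†) to H−Y completes the colouring.

Suppose that Y contains two neighbours a, b of s. Colour H[Y+x]+ab. Colour the other side as follows.

- If |S| = 2, colour H−Y with s contracted into a vertex of S. Then S receives two colours.
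- If |S| = 3, colour the minor H−Y+sx, treating s as a vertex outside W.

We now permute the colours on Y+x, subject to agreeing with c(x).

If S has two colours, we can make exactly one of c(a), c(b) occur on S. This is possible whether or not one of a, b has the colour of x. Then s sees exactly three colours, and we give it the fourth.

Otherwise |S| = 3, and S has one or three colours. Since c(s) ≠ c(x), we can make a and b avoid c(s). Then s, which has degree 5, either sees exactly three colours or sees a unique colour on a or b.

In every case H is coloured as required, a contradiction.

**Step 2. |W| = 1.**

Otherwise, take a set X of at most three vertices outside W that separates two vertices of W. Let Z₁, Z₂ be the components of H−X containing them. By Step 1, |X| = 3 and both components are adjacent to all of X. Also |Z_i| ≥ 2, since vertices of W have degree at least 4.

In H[Z_i∪X], take a subdivided claw with leaves X and centre s ∈ Z_i. Some two of its legs are joined by a path in H[Z_i∪X]−s. Otherwise a component of Z_i−s would have all its neighbours in {s,x} for some x ∈ X, contrary to Step 1. The claw and a shortest such path contract to a triangle on X.

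Hence H[Z₁∪X] and H−Z₁, each with a triangle added on X, are smaller minors. Colour them, and permute the colours to agree on X. This is a contradiction.

**Step 3.** Now W = {w}, and H is 3-connected by Step 1. It is not V₈, since deg w ≥ 4. We apply (W3).

Suppose that H is planar. Join consecutive neighbours of w, and 4-colour the resulting planar graph. Then w sees exactly three colours, unless it has four neighbours coloured 1, 2, 1, 2 in cyclic order.

In that case, by planarity, H−w cannot contain both a {1,3}-coloured path between the neighbours coloured 1 and a {2,4}-coloured path between those coloured 2. So a Kempe change in H−w gives N(w) exactly three colours. Give w the fourth.

Suppose instead that H−X has at least three components, with |X| = 3. Each component together with a triangle on X is a smaller minor, obtained by contracting two other components into different vertices of X. If w ∉ X, colour these minors and glue as before.

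So let X = {w,x,y}. Since deg w ≤ 5, some component Y contains exactly one neighbour a of w. The graph H[Y∪{x,y}] with the triangle axy added is a minor of H, and so is 4-colourable. Thus any two distinct colours on x and y extend to Y, with a taking either of the other two colours. Applying (†) to the minor H−Y+xy completes the colouring. ∎

### 5.4 Completing the proof

Let G be a smallest counterexample to Theorem 1, so G is reduced. Call two pieces *equivalent* if no set of at most three vertices of A separates them in G. This is an equivalence relation, because pieces are connected and avoid A.

Form a bipartite graph with the pieces on one side. The other side consists of A, with its natural adjacencies, and one dummy vertex for each equivalence class. Join each dummy to the pieces of its class that contain a safe vertex.

We check Hall's condition for the pieces. Let F be a set of pieces with |F|−d neighbours in A, where d > 0. Apply Lemma 8 to the minor of G obtained by contracting all pieces. By Lemma 7, each of F₁, …, F_d includes a piece with a safe vertex. These d pieces are pairwise inequivalent. So F is adjacent to at least d dummies, and Hall's condition holds.

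Thus some matching covers all pieces. By the Gallai–Edmonds theorem, some matching covers A. By the Mendelsohn–Dulmage theorem [9], a single matching covers both. Its edges at A leave free only pairwise inequivalent pieces that contain safe vertices. Apply the Construction with safe vertices exposed, obtaining M.

In G/M, contract each exposed vertex of degree at most 3 into one of its private pairs. Call the result H, and let W be the set of the remaining exposed vertices. Then W is independent, and its vertices have degree 4 or 5. Any two of them are separated in H by at most three vertices, each of which comes from a pair meeting A.

A vertex w ∈ W has degree at most 5 in G. So all its adjacent pairs are private, except possibly one when deg_H w = 4. Declare that pair forbidden for w.

Colour H by Lemma 9. Each contracted exposed vertex sees at most three colours, and the colour of the private pair into which it was contracted is unique among its adjacent pairs. Give it a colour that it does not see.

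We now have a proper 4-colouring of G/M in which every exposed vertex has a uniquely coloured private pair. It lifts to a conflict-free 4-colouring of G, a contradiction. ∎

## 6. A question

Theorems 1 and 2 show that, for k = 2, 3, 4, every K_{k+1}-minor-free graph without isolated vertices has χ_CF ≤ k. By the subdivision argument of Section 1, this statement for a given k implies Hadwiger's conjecture for that k. Conversely, Hadwiger's conjecture gives χ_CF ≤ k+1 by [7]. We leave open whether the extra colour can be removed for k ≥ 5.
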